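\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}

\newtheorem{theorem}{Theorem}

\begin{document}

\title{Does Entanglement Have Only One Threshold?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grimmett and Holroyd \cite{GH00} defined two notions of entanglement for infinite subgraphs of the cubic lattice, corresponding to free and wired boundary conditions. It is an open question, recorded in \cite{GH10}, whether the two have the same percolation threshold. We show that for periodic models the answer is no. The thresholds differ on the standard lattice with suitable positive periodic couplings, on a connected periodic subgraph of it, and on a periodic re-embedding of it in which every finite subgraph is standard. The original case, with equal couplings on the whole standard lattice, is not decided here.
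\end{abstract}

\maketitle

\section{Weighting Bonds}

Our subject is random sets of bonds of the cubic lattice, regarded as subsets of $\R^3$. All spheres, discs and homeomorphisms are piecewise linear (PL). A sphere \emph{separates} a set if it misses the set and has points of the set on both sides. Following \cite{GH00,GH10}, a set of bonds is \emph{$1$-entangled} if no sphere separates it. It is \emph{$0$-entangled} if each of its finite subsets lies in a finite $1$-entangled subset. These are the wired and the free notions, respectively.

A \emph{coupling} is a function $J\ge0$ on the bonds. Given $p\in(0,1)$, let the bonds $e$ be open independently, with probabilities $1-(1-p)^{J(e)}$. For $i=0,1$, let $p^i(J)$ be the infimum of those $p$ for which an infinite open $i$-entangled set exists with positive probability. Then $p^1(J)\le p^0(J)$. The word \emph{periodic} means invariant under three independent translations of the lattice.

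\begin{theorem}\label{t:main}
There is a periodic coupling $J$, positive on every bond, such that $p^1(J)<p^0(J)$. The same inequality holds for the indicator function $J$ of a certain connected periodic subgraph of the lattice.
\end{theorem}

For $J\equiv1$ the thresholds are written $p_e^1$ and $p_e^0$. It is known that $0<p_e^1\le p_e^0<p_c$, where $p_c$ is the usual percolation threshold \cite{AG,GH00,H00,H02}. The lower bound was improved in \cite{AM,GH10,C}; in particular $p_e^1>1/23$. A truncated form of entanglement is studied in \cite{DSS}. In rigidity percolation on the triangular lattice, the free and wired thresholds do agree \cite{H01}. Theorem~\ref{t:main} shows that a proof of $p_e^0=p_e^1$ would have to use more than independence, periodicity and the geometry of the lattice.

The idea is to build a periodic link in which each ring hangs on a $3\times3$ block of rings in the layer below, and falls off if a column of the block is missing. An infinite sheet of rings that crosses the columns holds together. In any finite part of the link, on the other hand, a sheet parallel to the columns unravels from the bottom up. Both kinds of sheet can be bent around rare defects. This coexistence imitates Toom's stable cellular automata \cite{T}. The use of products and commutators to prescribe when a ring falls off is classical \cite{M,D+}. Claim (C) below is a variant of Lipschitz percolation \cite{DDGHS}, proved by path counting as there and in \cite{GH10}.

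\begin{proof}
\emph{The link.} We use coordinates $(x,y,t)$, with $t$ vertical. Let $\gamma$ be the polygonal path in the $(x,t)$-plane with successive vertices $(-\frac14,-\frac14)$, $(-\frac14,\frac14)$, $(\frac14,\frac14)$, $(\frac14,-\frac14)$. Put
\[
D=\{(x,y,t):(x,t)\in\gamma,\ \abs y\le\tfrac14\},\qquad D_z=D+z\quad(z\in\Z^3).
\]
We call the points $z\in\Z^3$ \emph{sites}; the bonds will later be those of a much finer lattice. The horizontal plane through $z$ cuts the disc $D_z$ into one \emph{band} above and two \emph{flaps} below. It cuts $\partial D_z$ into two \emph{arches}, which border the band, and two \emph{tips}, which border the flaps. The three \emph{columns} of $z=(x,y,t)$ are
\[
C_i(z)=\{(x+i,\,y+j,\,t-1):j=-1,0,1\},\qquad i=-1,0,1.
\]
Let $N(z)$ be their union.

For each tip of $z$, choose a ball $Q$ in the open slab $\R^2\times(t-1,t)$ and an identification $Q=E\times[0,1]$, where $E$ is a disc, with the following properties.
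\begin{itemize}
\item For $v\in N(z)$, the set $Q\cap D_v$ is $\sigma_v\times[0,1]$, where $\sigma_v$ is an arc in the interior of $E$. It is a piece of the band of $v$, with one component of $\partial\sigma_v\times[0,1]$ on each arch.
\item The set $Q\cap D_z$ is $\sigma_0\times[0,1]$, where $\sigma_0$ is an arc from $\partial E$ to an interior point $q$, and $Q\cap\partial D_z=\{q\}\times[0,1]$ is a piece of the given tip.
\item $Q$ meets no other disc $D_v$.
\end{itemize}
To obtain $Q$, take a small ball around a piece of the tip and a small ball around a cross-section of each of the nine bands. Join the first ball to the others by thin tubes that avoid all the discs. Using different cross-sections for different tips, and general position in $\R^3/\Z^3$, we make the balls $Q$ pairwise disjoint and the whole choice $\Z^3$-invariant.

The group $\pi_1(E\setminus\bigcup_{v\in N(z)}\sigma_v,\,q)$ is free on loops $\mu_v$, where $\mu_v$ encircles $\sigma_v$ alone. Set
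\[
w=[[w_{-1},w_0],w_1],\qquad\text{where}\quad w_i=\prod_{v\in C_i(z)}\mu_v .
\]
In each $Q$, replace the segment $\{q\}\times[0,1]$ by the graph of a loop in the interior of $E$ that represents $w$. Do this $\Z^3$-invariantly. It turns $\partial D_z$ into a closed curve $R_z$, the \emph{ring} at $z$. The rings are disjoint.

\medskip\noindent\textbf{(A)} \emph{The disc $D_z$ meets no ring other than $R_z$. If $C$ is a column of $z$, then some homeomorphism of $\R^3$, supported in the two balls of $z$, carries $R_z$ to $\partial D_z$ and fixes $R_v$ for all $v\notin C\cup\{z\}$.}
\medskip

The first statement holds because the new strands avoid the bands. For the second, fill in the three arcs $\sigma_v$ with $v\in C$. One of the $w_i$ becomes trivial, and hence so does $w$. The graphs of a null-homotopy form a braid isotopy from the new strand to the old one, avoiding the other six bands. This extends to an ambient isotopy that is supported in $Q$ and fixes those bands.

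\medskip\noindent\textbf{(B)} \emph{Let $g\colon\Z^2\to\Z$ satisfy $\abs{g(x',t-1)-g(x,t)}\le1$ whenever $\abs{x'-x}\le1$. Let $L$ be the union of the rings at the sites $(x,g(x,t),t)$. Then no sphere separates $L$.}
\medskip

Fix a slab $W=\R^2\times[t-1,t]$. The set $L\cap W$ consists of arches, with their ends on the floor, and modified tips, with their ends on the ceiling. Let $A$ be the union of these arches. They are parallel into the floor along disjoint flat rectangles. So $F=\pi_1(W\setminus A)$, based on the ceiling, is free with one meridian generator for each arch.

Take a tip of $L$ in $W$, belonging to the site $z$, and close it up by a path in the ceiling through the base point. Exactly one site $v_i$ of each column $C_i(z)$ contributes a ring to $L$. The other $\mu_v$ are trivial in $F$. Hence the closed tip represents an element
\[
c=[[m_{-1},m_0],m_1]\in F,
\]
where the homology class of $m_i$ is $\bar m_i=\pm a_i\pm b_i$, and $a_i,b_i$ are the meridians of the two arches of $v_i$. In the Magnus expansion \cite[Chapter 5]{MKS}, the cubic term of such a commutator is the bracket $[[\bar m_{-1},\bar m_0],\bar m_1]$ in the tensor algebra of $H_1(F)$. Each monomial $\xi_{-1}\xi_0\xi_1$ with $\xi_i\in\{a_i,b_i\}$ has coefficient $\pm1$ in this bracket. In particular $c\ne1$.

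Now let $\Delta$ be a properly embedded disc in $W$ that misses $L$. Together with a disc $\Delta'$ in the floor or the ceiling, it bounds a ball $B\subset W$. Each arch and each tip lies in $B$ or misses $B$. We claim that $B$ misses $L$.

Suppose $\Delta'$ is in the ceiling. Then $B$ misses the floor, so it contains no arch. If it contained a tip, that tip would have $c=1$, which is false.

Suppose $\Delta'$ is in the floor. Then the ceiling and all the tips lie in the closure $W'$ of $W\setminus B$. Attaching the ball $B$ to $W'\setminus A$ along $\Delta$ does not change the fundamental group. The inclusions therefore define an endomorphism
\[
\rho\colon F\longrightarrow\pi_1\bigl((W'\setminus A)\cup B\bigr)\cong\pi_1(W'\setminus A)\longrightarrow F .
\]
It fixes the class of every loop in $W'\setminus A$. On homology, it kills the meridians of the arches in $B$ and fixes the others. Assume that $B$ contains an arch of the site $(x,g(x,t-1),t-1)$, and take $c$ from a tip of $(x,g(x,t),t)$. Then
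\[
c=\rho(c)=[[\rho(m_{-1}),\rho(m_0)],\rho(m_1)].
\]
The meridian of that arch occurs in the cubic term on the left but not in the one on the right. This contradiction proves the claim.

Finally, suppose that a sphere $S$ separates $L$. Choose it transverse to the planes $\R^2\times\Z$, with as few circles of intersection as possible. There is at least one circle, because every ring meets one of these planes. Apply the claim to an innermost disc $\Delta\subset S$. It shows that the planar disc $\Delta'$ misses $L$. Surger $S$ along the planar disc bounded by a circle that is innermost in $\Delta'$. This gives two spheres that miss $L$, each with fewer circles. Their sum is homologous to $S$ modulo $2$ in $\R^3\setminus L$, so one of them has a ring inside it. That sphere separates $L$, since $L$ is unbounded. This contradicts the choice of $S$ and proves (B).

\medskip
\emph{Avoiding defects.} In the next claim, any one of the three coordinates may be called the height $h$. The other two form a vector $u\in\R^2$.

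\medskip\noindent\textbf{(C)} \emph{For every $K\ge1$ there is $\eta(K)>0$ with the following property. Let the sites be bad independently, each with probability at most $\eta(K)$, and let $\varphi\colon\R^2\to\R$ be $\frac18$-Lipschitz. Then almost surely there is a $\frac14$-Lipschitz function $f\ge\varphi$ such that $f(u)-\varphi(u)=o(\abs u)$ at infinity and $\abs{h-f(u)}\ge K$ for every bad site $(h,u)$.}
\medskip

For a site $b=(h_b,u_b)$ put $\psi_b(u)=h_b+K+1-\frac14\abs{u-u_b}$. A \emph{chain} is a sequence of distinct bad sites $b_i=(h_i,u_i)$, $1\le i\le n$, with
\[
h_1\le\varphi(u_1)+K,\qquad h_{i+1}\le\psi_{b_i}(u_{i+1})+K .
\]
Let $f$ be the supremum of $\varphi$ and of all $\psi_b$ with $b$ in some chain. If a bad site $(h,u)$ has $h<f(u)+K$, then it belongs to a chain, and so $f(u)\ge h+K+1$. It remains to bound $f$.

Write $k_i=h_i-\varphi(u_i)$. Along a chain we have $k_1\le K$ and
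\[
k_{i+1}\le k_i+2K+1-\tfrac18\abs{u_{i+1}-u_i},\qquad
\psi_{b_n}(u)-\varphi(u)\le k_n+K+1-\tfrac18\abs{u-u_n}.
\]
Fix $u\in\Z^2$. Bound $e^{f(u)-\varphi(u)}$ by $1$ plus the sum of $e^{\psi_{b_n}(u)-\varphi(u)}$ over all chains. Any $n$ distinct sites are all bad with probability at most $\eta^n$. In the expectation, sum over $h_n,h_{n-1},\dots,h_1$ in that order. Each of these sums is geometric and is at most twice its largest term. Then sum over $u_1,\dots,u_n$. With $s=\sum_{v\in\Z^2}e^{-\abs v/8}$, the result is
\[
\mathbb E\,e^{f(u)-\varphi(u)}\le1+\sum_{n\ge1}\bigl(2s\eta\,e^{2K+1}\bigr)^n .
\]
This equals $2$ for $\eta=(4se^{2K+1})^{-1}$. By Markov's inequality and the Borel--Cantelli lemma, almost surely $f(u)-\varphi(u)\le3\log\abs u$ for all but finitely many $u\in\Z^2$. As $f$ is a supremum of $\frac14$-Lipschitz functions and is finite somewhere, it is $\frac14$-Lipschitz. This proves (C).

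\medskip
\emph{The two models.} Join each ring to the next ring in each of the three coordinate directions by a connecting arc. Choose these arcs $\Z^3$-invariantly, pairwise disjoint, and meeting the rings only at their ends. The result is a connected graph $G$ with degrees at most three. An ambient isotopy of $\R^3/\Z^3$ moves its quotient into a sufficiently fine cubical grid. We carry the discs and balls along, so that (A) and (B) remain true. Thus we may assume that $G$ is a subgraph of the cubic lattice $\ell^{-1}\Z^3$ for some integer $\ell$. In each model below, the bonds that can be open and are not in rings are grouped into paths called \emph{ties}. A ring or a tie is \emph{open} if all its bonds are open.

In the first model the lattice is $\ell^{-1}\Z^3$, and every bond outside the rings is a tie. For a large number $m$, put $J=m$ on the rings and $J=1/m$ on the ties. Let $p$ range over $[\frac13,\frac23]$.

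In the second model the lattice is $(m\ell)^{-1}\Z^3$, for a large multiple $m$ of $8$. Choose, invariantly, one old bond in each connecting arc. Erect a square on the middle quarter of this bond, inside an adjacent face of the old lattice. These squares are disjoint. Replace the middle quarter by a zigzag of at least $m^2/100$ new bonds inside the square. The ties are the lengthened connecting arcs, and $J$ is the indicator function of the rings and ties. Let $p$ range over $[1-2m^{-3/2},1-m^{-3/2}]$. A ring has $O(m)$ bonds, so it fails to be open with probability $O(m^{-1/2})$. A tie is open with probability at most $e^{-\sqrt m/100}$.

In either model, assign the ties to sites invariantly. The number of ties per site does not depend on $m$. Fix $d\ge1$, independent of $m$, so that $R_z$, $D_z$, the two balls of $z$ and the ties assigned to $z$ all lie within distance $d$ of $z$. Then fix $m$ so large that, for every $p$ in the stated interval,
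\[
\mathbb P(R_z\text{ is not open})\le\eta(1),\qquad
\mathbb P(\text{some tie of $z$ is open})\le\eta(6d+2).
\]
We show that for each such $p$ there is almost surely an infinite open $1$-entangled set, and no infinite open $0$-entangled set. This will prove the theorem.

For the first assertion, call $z$ bad if $R_z$ is not open. Apply (C) with height $y$, with $K=1$ and with $\varphi=0$. Let $g(x,t)$ be an integer nearest to $f(x,t)$. The rings at the sites $(x,g(x,t),t)$ are open. If $\abs{x'-x}\le1$, then $\abs{g(x',t-1)-g(x,t)}\le1+\sqrt2/4<2$. By (B), these rings form an infinite $1$-entangled set.

\medskip
\emph{Unravelling finite sets.} From now on the height is $x$, we write $u=(y,t)$, and a site is bad if one of its ties is open. Let $H$ be any finite open $1$-entangled set of diameter greater than $6d$. Let $H'$ be obtained from $H$ by deleting the bonds that lie in ties which are not open. In the first model $H'=H$. In the second, the deleted bonds form arcs of diameter at most $2d$. None of these arcs is a component of $H$, for it could then be separated from the rest. So each is attached to $H'$ by exactly one end. Such an arc can be shrunk towards that end by a homeomorphism fixing the rest of $H$. Hence a sphere separating $H'$ would yield a sphere separating $H$. In both models, therefore, $H'$ is $1$-entangled, $H$ lies within distance $2d$ of $H'$, and $H'$ is not contained in a single ring.

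Let $f$ be any $\frac14$-Lipschitz function such that $\lambda(x,u)=x-f(u)$ satisfies $\abs\lambda\ge6d+2$ at all bad sites. We claim that
\begin{equation}\label{e:gap}
\abs\lambda>1\quad\text{on }H'.
\end{equation}
Let $Z$ be the set of sites with $\abs\lambda\le2d+1$. The function $\lambda$ is $2$-Lipschitz. So $\abs\lambda\ge4d+2$ on every open tie, and no open tie comes within distance $d$ of $Z$.

Every $z\in Z$ has a column contained in $Z$. Indeed, on $C_i(z)$ the function $\lambda$ differs from $\lambda(z)+i$ by at most $\sqrt2/4<\frac12$. So we may take $i=-1$ if $\lambda(z)\ge\frac12$, take $i=1$ if $\lambda(z)\le-\frac12$, and take $i=0$ otherwise.

Suppose that $H'$ has a bond in $R_z$ for some $z\in Z$. Since $H'$ is finite, we may choose $z$ with least $t$-coordinate. No open tie touches $R_z$, so $H'\cap R_z$ is a union of components of $H'$, and it is not all of $H'$. An arc component could be separated from the rest. Hence $H'$ contains the whole ring $R_z$. By the choice of $z$, there is a column of $z$ whose rings have no bond in $H'$. The homeomorphism given by (A) for this column fixes $H'\setminus R_z$ and carries $R_z$ to $\partial D_z$. The disc $D_z$ misses $H'\setminus R_z$, so the boundary of a small regular neighbourhood of $D_z$ separates the image of $H'$. This is a contradiction. Thus every ring with a bond in $H'$ has $\abs{\lambda(z)}>2d+1$, and \eqref{e:gap} follows.

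It remains to close up two of these gaps into a sphere. Let $n\ge1$ be an integer and put $\varphi(u)=n-\abs u/8$. Apply (C), with $K=6d+2$, to the bad sites and to their mirror image under $x\mapsto-x$. Almost surely, for every $n$, we obtain functions $f_+\ge\varphi$ and $f_-\le-\varphi$ to which \eqref{e:gap} applies, with $f_+-f_-\to-\infty$ at infinity. Choose PL functions $F_\pm$ within $\frac14$ of $f_\pm$ such that the zero set of $F_+-F_-$ is a finite union of disjoint polygons, across which the sign changes. The difference is positive for $\abs u\le n$ and negative near infinity. So one of the polygons bounds a disc $\Omega$ containing $\{\abs u\le n\}$. The set
\[
B_n=\bigl\{(x,u):u\in\Omega,\ \min(F_+,F_-)(u)-\tfrac12\le x\le\max(F_+,F_-)(u)+\tfrac12\bigr\}
\]
is a PL ball containing the round ball of radius $n/2$ about the origin. Each point $(x,u)$ of its boundary has $\abs{x-f_+(u)}\le\frac34$ or $\abs{x-f_-(u)}\le\frac34$. By \eqref{e:gap}, the sphere $\partial B_n$ misses $H'$ for every $H$ as above.

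Suppose there is an infinite open $0$-entangled set. Take one of its bonds, and choose $n$ so that the $2d$-neighbourhood of this bond lies in the interior of $B_n$. Take another of its bonds at distance greater than $6d$ from $B_n$. The two bonds lie in a finite open $1$-entangled set $H$. Then $\partial B_n$ separates $H'$, which is impossible.
\end{proof}

\section{Rerouting Bonds}

If we may change the embedding of the lattice, a simpler link separates the thresholds with all couplings equal to $1$, and makes their ratio as large as we please. The mechanism is that of Fox's infinite chain stitch \cite{F}, every finite part of which unravels.

\begin{theorem}
For every $\epsilon\in(0,1)$ there is a periodic embedding of the cubic lattice in $\R^3$ with the following properties. Every finite subgraph can be returned to its standard position by a homeomorphism of $\R^3$. For every $p\ge\epsilon$, bond percolation with density $p$ almost surely contains an infinite $1$-entangled set. Thus the free threshold of this embedding is $p_e^0>1/23$, while its wired threshold is at most $\epsilon$.
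\end{theorem}

\begin{proof}
Start with the lattice $\frac12\Z^3$ and the $\Z^3$-translates $P_z$ of one of its square faces. Enlarge each $P_z$, invariantly, by a thin triangle attached along one side $e_z$ and otherwise disjoint from the lattice. Any two PL embeddings of a disc in $\R^3/\Z^3$ are ambient isotopic. So, after moving the lattice by a periodic homeomorphism, we may assume that the enlarged disc is $D_z$ and that $P_z$ is the lower half of one of its flaps. We take this to be the standard position.

Choose $n$ with $(1-\epsilon^4)^n\le\eta(1)$. Construct rings $R_z$ as before, with the balls $Q$ disjoint from the lattice and from the faces $P_z$, but now with
\[
N(z)=\{(x+i,\,y+j,\,t-1):\abs i\le n,\ \abs j\le1\},\qquad w=\prod_{v\in N(z)}\mu_v .
\]
The ring $R_z$ contains three sides of $P_z$. Reroute the fourth side $e_z$ along the rest of $R_z$. This defines the embedding.

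Given a finite subgraph, restore its rerouted bonds one at a time, in order of increasing $t$. When $e_z$ is reached, each $e_v$ with $v\in N(z)$ is absent or already restored. So each of the two balls of $z$ meets the subgraph only in its strand of $e_z$, and this strand can be straightened. The bond and its standard position then bound the closure of $D_z\setminus P_z$. This disc meets the rest of the subgraph at most in the two ends of the bond, so we can slide the bond across it. Hence every finite subgraph is standard. The definition of $0$-entanglement involves only finite subgraphs, so the free threshold is unchanged.

Now let $p\ge\epsilon$. The rings are disjoint cycles of four bonds, so they are open independently with probability $p^4$. Call $(X,y,t)\in\Z^3$ bad if none of the $n$ rings at the sites $(x,y,t)$ with $\lfloor x/n\rfloor=X$ is open. Apply (C) with height $y$, with $K=1$ and with $\varphi=0$, and round $f(0,t)$ to a nearest integer $y_t$. Then $\abs{y_t-y_{t-1}}\le1$, and for each $t\in\Z$ there is an open ring at a site $z_t=(x_t,y_t,t)$ with $0\le x_t<n$. In particular $z_{t-1}\in N(z_t)$.

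The proof of (B) applies to the union of these rings, with homology in place of the cubic term. Each slab contains just two arches, with meridians $a$ and $b$, and each closed tip has homology class $\pm a\pm b$. This class is nonzero, and it changes if either meridian is killed. These are the only properties of $c$ that the proof used. Hence the rings $R_{z_t}$ form an infinite open $1$-entangled set.
\end{proof}

\end{document}
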